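# Constructing N-periodic waves of KdV and KP equations with arbitrary wave numbers and amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hirota bilinear method reduces the construction of $N$-periodic waves in Riemann theta functions to $2^N$ transcendental equations, which are overdetermined for $N\ge3$. We solve the existence and uniqueness problem for these equations for the KdV and KP-II equations. For every $N$, any $N$ distinct wave vectors and any diagonal of a purely imaginary Riemann matrix determine exactly one real solution in reduced form. No smallness is assumed. All indecomposable real solutions arise in this way, and Hirota's $N$-soliton formula is recovered as a limit.

## 1. Introduction

Periodic and quasi-periodic exact solutions describe interacting wave trains in shallow water and serve as tests for numerical methods. For the KdV and KP equations they are provided by the algebro-geometric method [1–3], and the real regular ones were characterized by Dubrovin and Natanzon [4]. The input of this method is a Riemann surface. Wave numbers and amplitudes come out as Abelian integrals, so they are hard to prescribe in advance.

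Hirota's bilinear method [5] works in the opposite direction. Nakamura [6] substituted a theta series into the bilinear equation and obtained one- and two-periodic waves. Dai, Fan and Geng [7] treated the KdV and KP equations for $N=1,2$, emphasizing free parameters and soliton limits. For general $N$ one prescribes the wave numbers and the diagonal entries $\tau_{jj}$ of the Riemann matrix, which fix the amplitudes. There remain $1+N(N+1)/2$ unknowns in $2^N$ equations. This system has been studied numerically [8–10] and by perturbation [11].

Several rigorous parametrizations are known. For $N=2,3$ one can start from the whole Riemann matrix [2,12,13], but for $N\ge4$ its entries are no longer independent. For KdV there are other global coordinates, such as the slit heights of Marchenko and Ostrovskii [14] and the gap lengths [15]. For Harnack curves, Kenyon and Okounkov [16] use the areas of the holes of the amoeba. The closest result is due to Liu, You and Yuan [17]. They construct KP waves of any genus with prescribed, pairwise non-parallel integer wave vectors, for sufficiently small amplitudes. To our knowledge it has remained open whether the system of the bilinear method is solvable for all values of its own parameters, and whether the solution is unique.

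In this paper we answer both questions for KdV and KP-II. The wave vectors and the $\tau_{jj}$ are global analytic coordinates on the real $N$-periodic waves, taken up to phases and mean level. The only restriction is that the wave vectors be distinct.

We represent the waves by half-planes with $N$ horizontal slits and prove that the map from slits to parameters is proper and has nonzero Jacobian. This general plan is that of [16]. The main new step is Lemma 5, where a subharmonic function and Minkowski's mixed area inequality produce a diagonally dominant matrix. It was suggested by the theorem that the Hadamard square of an inverse M-matrix is again an inverse M-matrix [18]. Section 2 sets up the system and states the result for KdV. Section 3 proves the result for KP, which contains it. The KP-I equation is not treated.

## 2. N-periodic wave solutions of KdV equation and their reduction

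The KdV equation
$$u_t+6uu_x+u_{xxx}=0 \tag{2.1}$$
is solved by $u=u_0+2(\ln f)_{xx}$ whenever
$$G(D_x,D_t)f\cdot f=(D_xD_t+6u_0D_x^2+D_x^4+c)f\cdot f=0, \tag{2.2}$$
where $u_0$ and $c$ are constants. We take
$$f=\theta(\xi)=\sum_{n\in\mathbb Z^N}e^{\pi i\langle\tau n,n\rangle+2\pi i\langle\xi,n\rangle},\qquad \xi=kx+\omega t+\xi^0. \tag{2.3}$$

The constant $u_0$ enters (2.2) only through $\omega+6u_0k$, so from now on $u_0=0$. For the same reason, the third column of the $4\times4$ systems for $(\omega_1,\omega_2,u_0,c)$ in [7] is a combination of the first two. The determinants in formulas (2.12) and (3.13) of that paper therefore vanish identically, and $\tau_{12}$ has to be treated as an unknown, as in [6].

We look for *real solutions*: $\tau=iB$ with $B$ real, symmetric and positive definite, and all other parameters real. Then $\theta>0$ on $\mathbb R^N$ by Poisson summation, so $u$ is real, smooth and bounded.

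The coefficient of $e^{2\pi i\langle\xi,m\rangle}$ in $Gf\cdot f$ is
$$e^{-\pi\langle Bm,m\rangle/2}\sum_{\nu\in m+2\mathbb Z^N}G\big(2\pi i\langle\nu,k\rangle,2\pi i\langle\nu,\omega\rangle\big)e^{-\pi\langle B\nu,\nu\rangle/2}.$$
Hence (2.2) holds for all $\xi^0$ if and only if
$$\sum_{\nu\in\mu+2\mathbb Z^N}\Big(-4\pi^2\langle\nu,k\rangle\langle\nu,\omega\rangle+16\pi^4\langle\nu,k\rangle^4+c\Big)e^{-\pi\langle B\nu,\nu\rangle/2}=0,\quad \mu\in\{0,1\}^N. \tag{2.4}$$

A *change of basis* $(B,k,\omega)\to(M^TBM,M^Tk,M^T\omega)$ with $M\in GL_N(\mathbb Z)$ only reorders the series (2.3). A uniqueness statement must therefore fix the basis. We call a solution *reduced* if $C=B^{-1}$ satisfies
$$C_{ij}<0\ \ (i\ne j),\qquad \sum_jC_{ij}>0,\qquad \sum_jC_{ij}k_j>0\qquad(1\le i\le N). \tag{2.5}$$
The first two conditions are the strict form of Selling's reduction [19]. As usual, $\tau$ is *indecomposable* if its principally polarized abelian variety is not a product, or equivalently if its theta divisor is irreducible.

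**Lemma 1.** *If (2.5) holds, then $iB$ is indecomposable, and the only changes of basis that preserve (2.5) are permutations.*

*Proof.* With $x_0=0$ we have
$$\langle Cx,x\rangle=\sum_{0\le i<j\le N}c_{ij}(x_i-x_j)^2,\qquad c_{ij}>0.$$
For nonempty $I\subset\{1,\dots,N\}$ let $e_I=\sum_{j\in I}e_j$. Comparing term by term, the shortest vectors of the class $e_I+2\mathbb Z^N$ are exactly $\pm e_I$. The condition $\langle Ck,x\rangle>0$ selects the vectors $e_I$. Among these, $e_1,\dots,e_N$ are the ones that are not a sum of two others. This description is invariant under changes of basis, which proves the second claim.

A decomposition of the abelian variety splits $\Lambda=\mathbb Z^N+iB\mathbb Z^N$ into two lattices spanning complex subspaces orthogonal for $\langle Cz,\bar z\rangle$. Write $e_j=x+y$ accordingly. Then $x-y\in e_j+2\Lambda$ has the same length as $e_j$. The squared length is the sum of those of the real and imaginary parts, so $x-y=\pm e_j$. Thus each $e_j$ lies in one summand. Since $C_{ij}\ne0$, they all lie in the same one, and the other summand is zero. ∎

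**Theorem 1.** *Let $0<k_1<\dots<k_N$ and $\beta_1,\dots,\beta_N>0$ be arbitrary. Then (2.4) has exactly one reduced real solution with these wave numbers and with $B_{jj}=\beta_j$. It depends real analytically on $(k,\beta)$. Every real solution with $k\neq0$ and indecomposable $\tau$ is brought to one of these by a unique change of basis. If $k$ is fixed and all $\beta_j\to\infty$, then*
$$\omega_j\to4\pi^2k_j^3,\qquad e^{2\pi i\tau_{ij}}\to A_{ij}=\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2\quad(i\ne j). \tag{2.6}$$

This is the case $l=0$ of Theorem 2 below, with the signs of $\omega$ and $c$ reversed.

The reduction to solitons follows from (2.6). As in [7], we replace $\xi_j^0$ by $\xi_j^0-\tau_{jj}/2$. The series becomes
$$f=\sum_{n\in\mathbb Z^N}\exp\Big(-\pi\sum_j\beta_jn_j(n_j-1)-2\pi\sum_{i<j}B_{ij}n_in_j+2\pi i\langle\xi,n\rangle\Big).$$
By (2.6) the off-diagonal $B_{ij}$ stay bounded. Dominated convergence gives, locally uniformly with all derivatives,
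$$f\to\sum_{n\in\{0,1\}^N}\prod_{i<j}A_{ij}^{n_in_j}\exp\sum_jn_j\big(k_j'x-k_j'^3t+2\pi i\xi_j^0\big),\qquad k_j'=2\pi ik_j. \tag{2.7}$$
This is Hirota's $N$-soliton function, with imaginary wave numbers as in [7].

## 3. N-periodic wave solutions of KP equation and their reduction

The KP-II equation
$$u_t=(u_{xx}+3u^2)_x+3\partial_x^{-1}u_{yy} \tag{3.1}$$
is solved by $u=2(\ln f)_{xx}$ whenever
$$(D_xD_t-D_x^4-3D_y^2+c)f\cdot f=0. \tag{3.2}$$
Take $f=\theta(\xi)$ with $\xi=kx+ly+\omega t+\xi^0$. As before, (3.2) holds for all $\xi^0$ if and only if, for every $\mu\in\{0,1\}^N$,
$$\sum_{\nu\in\mu+2\mathbb Z^N}\Big(-4\pi^2\langle\nu,k\rangle\langle\nu,\omega\rangle-16\pi^4\langle\nu,k\rangle^4+12\pi^2\langle\nu,l\rangle^2+c\Big)e^{-\pi\langle B\nu,\nu\rangle/2}=0. \tag{3.3}$$
Changes of basis act on $l$ as on $k$, and reduced solutions are again defined by (2.5). Let
$$\mathcal T=\{(k,l,\beta)\in\mathbb R^{3N}:\ k_j>0,\ \beta_j>0,\ (k_i,l_i)\ne(k_j,l_j)\text{ for }i\ne j\}.$$

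**Theorem 2.** *Let $N\geq1$.*

*(a) For every $(k,l,\beta)\in\mathcal T$, the system (3.3) has exactly one reduced real solution with these wave vectors and with $B_{jj}=\beta_j$. The quantities $B_{ij},\omega_j,c$ are real analytic on $\mathcal T$.*

*(b) Every real solution with $k\ne0$ and indecomposable $\tau$ is brought to one of these by a change of basis, which is unique up to a permutation.*

*(c) If $k,l$ are fixed and all $\beta_j\to\infty$, then*
$$\omega_j\to-4\pi^2k_j^3+\frac{3l_j^2}{k_j},\qquad e^{2\pi i\tau_{ij}}\to A_{ij}=\frac{4\pi^2(k_i-k_j)^2+(l_i/k_i-l_j/k_j)^2}{4\pi^2(k_i+k_j)^2+(l_i/k_i-l_j/k_j)^2}\quad(i\neq j). \tag{3.4}$$

We use two known theorems. Let $\Gamma$ be a compact Riemann surface of genus $N$ with a canonical basis of cycles and period matrix $\tau$. Let $\zeta=1/\lambda$ be a local parameter at a point $P_0$. Let $\Omega_n$ be the differential with zero $a$-periods whose only pole is at $P_0$, with principal part $d(\lambda^n)$. Let $2\pi iU_n$ be its vector of $b$-periods. By the bilinear relations, the vector of normalized holomorphic differentials is
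$$\alpha=-(U_1+U_2\zeta+\cdots)\,d\zeta. \tag{3.5}$$

**(K)** (Krichever [1]; see also [2].) If $\Omega_1=d\lambda$ near $P_0$, then (3.2) holds for all $\xi^0$ with $k=U_1$, $l=U_2$, $\omega=4U_3$ and some constant $c$.

**(S)** (Shiota [20].) If $\tau$ is indecomposable, $k\ne0$, and (3.2) holds for all $\xi^0$, then $\tau$, $k=U_1$ and $l=U_2$ come from such data $(\Gamma,P_0,\lambda)$.

Statement (S) is the form in which Novikov's conjecture is proved in [20]: the given flows are extended to the KP hierarchy, and $\Gamma$ is the spectral curve. See also [21, §1] and [22, §2]. The sign of $l$ is immaterial, since it changes when $\lambda$ and all cycles are reversed. We need (S) only in Lemma 8, to exclude solutions other than those we construct.

### Solutions from slit half-planes

Write $z=X+iY$, and let $\mathbb H$ be the half-plane $Y>0$. Let $\mathcal S$ be the set of ordered $N$-tuples of disjoint closed horizontal segments $S_j\subset\mathbb H$, with lengths $L_j>0$ and heights $\pi k_j$. It is an open subset of $\mathbb R^{3N}$, with coordinates $k_j$ and the abscissas $X_q$ of the $2N$ tips $q$. Put $D=\mathbb H\setminus\bigcup S_j$.

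Let $\mathcal H$ be the completion of $C_c^\infty(\mathbb H)$ for the inner product $\mathcal E(f,g)=\iint\nabla f\cdot\nabla g$. Let $\mathcal V$ be the closed subspace of functions that are constant on each slit. Define $H_j\in\mathcal V$ by
$$\mathcal E(H_j,\varphi)=\varphi(S_j)\qquad(\varphi\in\mathcal V).$$
Let $w_n$ be the component orthogonal to $\mathcal V$ of a test function that equals $-\operatorname{Im}z^n$ near the slits, and put $v_n=\operatorname{Im}z^n+w_n$.

The functions $H_j$ and $v_n$ are continuous, harmonic in $D$, zero on $\mathbb R$, and constant on each slit. Define the flux out of $S_m$ as $-\oint\partial_n$, with the normal pointing away from $S_m$. It equals $\delta_{jm}$ for $H_j$ and $0$ for $v_n$. Also $v_1=Y$. Set
$$B_{ij}=2H_i(S_j)=2\mathcal E(H_i,H_j),\qquad l_j=\frac{v_2(S_j)}{\pi},\qquad\omega_j=\frac{4v_3(S_j)}{\pi}. \tag{3.6}$$

Let $\Gamma$ be the double of $D$. Its real ovals are $a_0=\mathbb R\cup\{\infty\}$ and the contours $a_1,\dots,a_N$ formed by the two sides of the slits. At a tip $q$, a local parameter is $\sqrt{z-q}$. Take $P_0=\infty$ and $\lambda=z$. Orient $a_j$ counterclockwise, and let $b_j$ run from $a_0$ to $a_j$ in $D$ and return in the other half.

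Write $H_j=\operatorname{Im}F_j$ and $v_n=\operatorname{Im}E_n$ with $F_j,E_n$ analytic. The differentials $dF_j$ and $dE_n$ are real on the ovals, so they extend to $\Gamma$ by reflection. By the flux conditions they are $\alpha_j$ and $\Omega_n$. Their $b_m$-periods are $2iH_j(S_m)$ and $2iv_n(S_m)$, and $\Omega_1=dz$. Hence, by (K), **the quantities (3.6) solve (3.3)**. The constant $c$ is real, as the equation with $\mu=0$ shows.

Introduce the meromorphic functions on $\Gamma$
$$\phi_j=dF_j/dz,\qquad\gamma=dE_2/dz.$$
They are real on the ovals. Each $\phi_j$ vanishes at $P_0$ and has at most simple poles, located at the tips. The next lemma uses a count of zeros familiar from Harnack curves; compare [23, §4].

**Lemma 2.** *We have $\operatorname{Im}\gamma>0$ in $D$. The poles of $\gamma$ are simple and are exactly the tips and $P_0$. The map $\gamma:a_m\to\mathbb R\cup\{\infty\}$ is unramified, of degree two for $m\geq1$ and of degree one for $m=0$.*

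*Proof.* For real $s$, the differential $dE_2-s\,dz$ has a triple pole at $P_0$, hence $2N+1$ zeros. The function $\operatorname{Re}(E_2-sz)$ has a maximum and a minimum on each $a_m$ with $m\ge1$, and a minimum on $\mathbb R$. This accounts for all the zeros, so they are simple and lie on the ovals.

If $dE_2$ vanished at a tip, where $dz$ has a simple zero, a suitable $s$ would give a double zero. So $\gamma$ has a simple pole at every tip. Finally, $\gamma$ takes no real value in $D$, and $\gamma\sim2z$ at infinity. ∎

Let $h_m$ be the harmonic measure of $a_m$ in $D$, so that $h_0+\dots+h_N=1$.

**Lemma 3.** *The solution (3.6) is reduced, and its wave vectors $(k_j,l_j)$ are distinct.*

*Proof.* For $i\geq1$ we have $h_i=2\sum_jC_{ij}H_j$, so $2C_{ij}$ is the flux of $h_i$ out of $S_j$. The functions $h_i$, $h_0$ and $Y-\pi\sum_{i\geq1}k_ih_i$ are positive in $D$. The first vanishes on $S_j$ for $j\ne i$, and the other two vanish on all slits. Hopf's lemma gives the three inequalities in (2.5).

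If $k_i=k_j$, then $l_i\ne l_j$, because $v_2$ is constant on slits and $\partial_Xv_2=\operatorname{Im}\gamma>0$ between them. ∎

We thus obtain a map
$$\Phi:\mathcal S\to\mathcal T,\qquad \Phi(S_1,\dots,S_N)=(k,\,l,\,B_{11},\dots,B_{NN}).$$
Our aim is to show that it is a diffeomorphism.

### The Jacobian

The following formulas are of Hadamard–Rauch type.

**Lemma 4.** *The quantities (3.6) are real analytic on $\mathcal S$, and*
$$\frac{\partial B_{jj}}{\partial X_q}=4\pi\lim_{z\to q}(z-q)\phi_j^2,\qquad\frac{\partial l_j}{\partial X_q}=2\lim_{z\to q}(z-q)\phi_j\gamma. \tag{3.7}$$

*Proof.* Nearby configurations are images of the given one under maps $z\mapsto z+\sum\epsilon_\nu\chi_\nu(z)$ with $\chi_\nu\in C_c^\infty(\mathbb H)$. To move a tip, take a real cutoff equal to $1$ near that tip. To raise a slit, take $i$ times a cutoff equal to $1$ near that slit. Pulling back keeps $\mathcal V$ fixed and changes the coefficients of $\mathcal E$ analytically in $\epsilon$, on a compact set. The Lax–Milgram theorem gives analytic dependence.

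Let $\chi$ move the tip $q$, and let $g=\operatorname{Im}F$ be $H_j$ or $v_2$. The derivative $\dot g\in\mathcal V$ of its pull-back satisfies $\mathcal E(\dot g,\varphi)=-\dot{\mathcal E}(g,\varphi)$ for $\varphi\in\mathcal V$, where
$$\dot{\mathcal E}(g,\varphi)=\iint\chi_X(g_Y\varphi_Y-g_X\varphi_X)-\chi_Y(g_X\varphi_Y+g_Y\varphi_X).$$
Taking $\varphi=H_j$ gives
$$\dot g(S_j)=-2\operatorname{Re}\iint_D\chi_{\bar z}\,F'\phi_j\,dX\,dY.$$
Apply Stokes' formula. The sides of the slit contribute nothing, since $F'\phi_j\,dz$ is real there. A small circle around $q$ gives $\dot g(S_j)=2\pi\lim_{z\to q}(z-q)F'\phi_j$. ∎

**Lemma 5.** *The Jacobian of $\Phi$ never vanishes.*

*Proof.* It suffices to treat the $2N\times2N$ matrix (3.7). A linear relation between its rows gives real numbers $t_j,s_j$ such that, with $\eta=\sum s_j\phi_j$, the function $\sum t_j\phi_j^2-\gamma\eta$ has at most simple poles at the tips. By Lemma 2,
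$$\sum_jt_j\,\phi_j^2/\gamma-\eta\quad\text{is regular at every tip.} \tag{3.8}$$
We must show that $t=s=0$.

*Step 1: subharmonic functions.* In $D$ put
$$W_j=\frac{(\operatorname{Im}\phi_j)^2}{\operatorname{Im}\gamma}.$$
For harmonic $a$ and $b>0$ one has $\Delta(a^2/b)=2b^{-1}|\nabla a-(a/b)\nabla b|^2$. Hence $\Delta W_j\ge0$.

Let $\zeta$ be a local parameter at a point of an oval, such that $D$ is given by $\operatorname{Im}\zeta>0$. Away from the poles of $\gamma$, the quotients $\operatorname{Im}\phi_j/\operatorname{Im}\zeta$ and $\operatorname{Im}\gamma/\operatorname{Im}\zeta$ are smooth, and the second is positive. So $W_j$ is smooth up to the oval and vanishes on it, and its inward normal derivative is
$$\partial_nW_j\,|d\zeta|=(d\phi_j)^2/d\gamma. \tag{3.9}$$
At a pole of $\gamma$ we use the identity
$$W_j=\operatorname{Im}\frac{\phi_j^2}{\gamma}+\frac{\big(\operatorname{Im}(\phi_j/\gamma)\big)^2}{\operatorname{Im}(-1/\gamma)}. \tag{3.10}$$
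It is checked by writing $\phi_j=a+b\gamma$ with $a,b$ real. The last term is smooth and vanishes on the oval, for the same reason as above. At $P_0$ so does the first term. In particular, $\Delta W_j\,dX\,dY$ is a smooth form on the compact bordered surface $\bar D$.

*Step 2: boundary terms.* Let $J_{mj}$ be the limit of $\oint\partial_nW_j$ over parallel curves in $D$ that tend to $a_m$, with the normal pointing away from $a_m$. By (3.9),
$$J_{0j}=\int_{\mathbb R}\frac{\phi_j'^2}{\gamma'}\,dX>0.$$

For $m\ge1$, Lemma 2 allows us to write $\gamma=\tan\vartheta$ near $a_m$. Here $\vartheta$ is a complex coordinate modulo $2\pi$, real on $a_m$, with $\operatorname{Im}\vartheta>0$ in $D$. The function $\rho=\phi_j\cos\vartheta$ is analytic near $a_m$.

Since $\phi_j^2/\gamma-\rho^2\tan\vartheta=\rho^2\cot\vartheta$ is regular at the tips, (3.10) shows that $W_j-\operatorname{Im}(\rho^2\tan\vartheta)$ is smooth up to all of $a_m$. By (3.9), its normal derivative is
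$$(\rho'+\rho\tan\vartheta)^2-(\rho^2\tan\vartheta)'=\rho'^2-\rho^2.$$
The subtracted term is the imaginary part of a single-valued analytic function, so it has no flux. Therefore
$$J_{mj}=\int_0^{2\pi}(\rho'^2-\rho^2)\,d\vartheta.$$

We claim that $J_{mj}\ge0$ for $m\ne j$. This is a form of Minkowski's inequality. On $a_m$ we have $dz=r\cos\vartheta\,d\vartheta$ and $dE_2=r\sin\vartheta\,d\vartheta$. The function $r$ does not vanish, because $dz$ and $\cos\vartheta$ have the same simple zeros. Shifting $\vartheta$ by $\pi$ if necessary, we take $r>0$. The $a_m$-periods of $dz$, $dE_2$ and $dF_j$ vanish, so $r$ is orthogonal to $\cos\vartheta$, $\sin\vartheta$ and $\rho$. Consequently the positive function
$$p(\vartheta)=\frac1{2\pi}\int_0^{2\pi}(\pi-s)\sin s\;r(\vartheta-s)\,ds$$
satisfies $p''+p=r$.

For the form $Q(f,g)=\int_0^{2\pi}(fg-f'g')\,d\vartheta$ this gives $Q(p,p)=\int pr>0$ and $Q(p,\rho)=\int r\rho=0$. If $Q(\rho,\rho)>0$, then $Q$ is positive definite on a two-dimensional space. That space contains a nonzero function of mean zero, contrary to Wirtinger's inequality. Hence $J_{mj}=-Q(\rho,\rho)\ge0$.

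*Step 3: a diagonally dominant matrix.* For $1\le m,j\le N$ put
$$Z_{mj}=\iint_Dh_m\,\Delta W_j\,dX\,dY+J_{mj}.$$
By Steps 1 and 2, $Z_{mj}\ge0$ for $m\ne j$. The divergence theorem gives $\iint_D\Delta W_j=-\sum_{m=0}^NJ_{mj}$, and so
$$\sum_{m=1}^NZ_{mj}=-\iint_Dh_0\,\Delta W_j\,dX\,dY-J_{0j}<0.$$
Thus $Z$ is strictly diagonally dominant by columns, hence invertible.

*Step 4: conclusion.* By (3.8) and (3.10), the function $\Psi=\sum t_jW_j-\operatorname{Im}\eta$ is smooth on $\bar D$ and vanishes on its boundary. Since $\eta$ is single-valued, $\operatorname{Im}\eta$ has no flux. Green's formula for $\Psi$ and $h_m$ gives
$$\sum_jt_j\iint_Dh_m\Delta W_j\,dX\,dY=-\oint_{a_m}\partial_n\Psi=-\sum_jt_jJ_{mj}.$$
So $Zt=0$, and $t=0$. By (3.8), $\eta$ now has no poles on $\Gamma$. It vanishes at $P_0$, so $\eta=0$ and $s=0$. ∎

### Global solvability

**Lemma 6.** *If $w\in\mathcal H$ is continuous and orthogonal to $\mathcal V$, then $|w|\le\sum_m\operatorname{osc}_{S_m}w$ everywhere.*

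*Proof.* Let $K=\bigcup_mw(S_m)$ and $T(s)=\int_0^s\mathbf 1_{\mathbb R\setminus K}$. Then $T(w)\in\mathcal V$, and
$$0=\mathcal E(w,T(w))=\mathcal E(T(w),T(w)).$$
So $T(w)=0$. Hence $K$ covers the interval between $0$ and any value of $w$, up to a null set. ∎

**Lemma 7.** *The map $\Phi$ is an analytic diffeomorphism of $\mathcal S$ onto $\mathcal T$.*

*Proof.* Integration along the vertical segments below $S_j$ gives
$$H_j(S_j)=\mathcal E(H_j,H_j)\ge \frac{L_jH_j(S_j)^2}{\pi k_j}.$$
On $S_j$ we have $w_2=\pi l_j-2\pi k_jX$. Together with Lemma 6, these facts give
$$L_j\le\frac{2\pi k_j}{B_{jj}},\qquad|l_j-2k_jX|\le2\sum_mk_mL_m\quad\text{on }S_j. \tag{3.11}$$

We show that $\Phi$ is proper. Take a sequence in $\mathcal S$ whose images converge in $\mathcal T$. By (3.11), the slits stay in a compact subset of $\mathbb H$. Along a subsequence they converge to segments, which might intersect or be points. We exclude both possibilities.

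One test function serves to define $w_2$ for the whole sequence. Hence $\mathcal E(w_2,w_2)$ is bounded, and $v_2$ has bounded energy on compact sets.

Moreover, $v_2$ satisfies the maximum principle on every closed disc in $\mathbb H$. Indeed, let $M$ be its maximum on the boundary circle. The function equal to $(v_2-M)_+$ in the disc and to zero outside belongs to $\mathcal V$. It is therefore $\mathcal E$-orthogonal to $v_2$, so it vanishes. The same argument applies to $-v_2$.

On a circle $|z-z_0|=r$ we have $(\operatorname{osc}v_2)^2\le2\pi r\oint|\nabla v_2|^2|dz|$. Integrating against $dr/r$ from $\delta$ to a fixed $r_0$ and using the maximum principle, we get
$$\operatorname{osc}_{|z-z_0|\le\delta}v_2\le\frac{\mathrm{const}}{\sqrt{\ln(r_0/\delta)}},$$
uniformly along the sequence. If two limit segments met at $z_0$, their limit wave vectors would therefore coincide. This is impossible in $\mathcal T$, so the limit segments are disjoint.

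Suppose next that $L_j\to0$. Logarithmic cutoffs then give $\varphi\in\mathcal V$ with $\varphi(S_j)=1$ and $\mathcal E(\varphi,\varphi)\to0$. But
$$1=\mathcal E(H_j,\varphi)^2\le\tfrac12B_{jj}\,\mathcal E(\varphi,\varphi),$$
which contradicts the boundedness of $B_{jj}$. So the limit lies in $\mathcal S$, and $\Phi$ is proper.

By Lemma 5, $\Phi$ is now a finite covering of the connected manifold $\mathcal T$. To count its sheets, fix $k$ with distinct entries. The parts of $\mathcal S$ and $\mathcal T$ with this $k$ are both copies of $(\mathbb R\times\mathbb R_{>0})^N$. A connected covering of a simply connected space has one sheet. ∎

It remains to show that there are no other solutions. The reality argument below is of the kind used in [4].

**Lemma 8.** *After a change of basis, every real solution of (3.3) with $k\ne0$ and indecomposable $\tau$ has the form (3.6).*

*Proof.* First, $(B,k,l)$ determines $(\omega,c)$. The difference $(\tilde\omega,\tilde c)$ of two choices satisfies
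$$2(\theta\,\partial_k\partial_{\tilde\omega}\theta-\partial_k\theta\,\partial_{\tilde\omega}\theta)+\tilde c\,\theta^2=0.$$
So $\partial_k\theta\,\partial_{\tilde\omega}\theta$ vanishes on the theta divisor. This divisor is irreducible and is tangent to no nonzero constant vector field. Hence $\tilde\omega=0$, and then $\tilde c=0$.

For $N=1$ we may take $k>0$, and Lemma 7 finishes the proof. Let $N\ge2$, and take $(\Gamma,P_0,\lambda)$ from (S).

Since $\tau=iB$, complex conjugation identifies the polarized Jacobians of $\Gamma$ and of its conjugate curve. By Torelli's theorem, such an isomorphism is induced up to sign by an isomorphism of the curves. So $\Gamma$ has an antiholomorphic automorphism $\sigma$ with
$$\overline{\sigma^*\alpha}=\epsilon\alpha,\qquad\epsilon=\pm1.$$
It is an involution, because $\sigma^2$ acts trivially on holomorphic differentials. If $\Gamma$ is hyperelliptic, composition with the hyperelliptic involution changes $\epsilon$.

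As $k$ is real, $P_0$ and $\sigma P_0$ have the same canonical image. We may therefore assume $\sigma P_0=P_0$. If $P_0$ is a Weierstrass point of a hyperelliptic curve, we may also assume $\epsilon=1$. In all other cases the canonical map is an immersion at $P_0$, so $k$ and $l$ are linearly independent.

Write $\overline{\zeta\circ\sigma}=d_1\zeta+d_2\zeta^2+\cdots$. Comparing coefficients in (3.5) gives $d_1=\epsilon$ and $(1-\epsilon)l+2d_2k=0$. In every case it follows that $\epsilon=1$ and $d_2=0$.

Thus $\sigma$ fixes the classes of the $a$-cycles and reverses those of the $b$-cycles. The real locus of $\mathbb C^N/(\mathbb Z^N+iB\mathbb Z^N)$ has $2^N$ components. For a curve with $n>0$ ovals this number is $2^{n-1}$ [24]. So $\Gamma$ has $N+1$ ovals, which cut it into two planar halves.

The $N$ ovals not containing $P_0$, together with anti-invariant cycles, form a canonical basis. Both bases span the two eigenlattices of $\sigma$, so they differ by a change of basis from $GL_N(\mathbb Z)$. We pass to the new basis. This does not alter $\Omega_1$ or $\Omega_2$.

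Since $d_1=1$ and $d_2=0$, we have $\overline{\sigma^*\Omega_1}=\Omega_1$. The integral $z=\int\Omega_1=\lambda+O(\lambda^{-1})$ is single-valued on each half. It is real on the oval through $P_0$ and has constant imaginary part on each of the other ovals. By the argument principle, it maps one half conformally onto $\mathbb H$ with $N$ disjoint horizontal slits. Finally, $\lambda^2=z^2+O(1)$, so replacing $\lambda$ by $z$ changes neither $\Omega_1$ nor $\Omega_2$. Hence $(B,k,l)$ is given by (3.6). ∎

*Proof of Theorem 2(a),(b).* Existence and analyticity follow from Lemmas 3, 4 and 7; the constant $c$ is read from the equation with $\mu=0$. Part (b) follows from Lemmas 8, 3 and 1.

Now take any reduced real solution. It is indecomposable by Lemma 1, so a change of basis brings it to the form (3.6). By Lemmas 3 and 1, this change is a permutation. The solution itself therefore has the form (3.6), and it is determined by $(k,l,\beta)$ because $\Phi$ is injective. ∎

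Finally we obtain the $N$-periodic wave
$$u=2\,\partial_x^2\ln\theta(kx+ly+\omega t+\xi^0), \tag{3.12}$$
where $(k,l,\beta)\in\mathcal T$ and $\xi^0\in\mathbb R^N$ are free, and $B,\omega$ are given by (3.6) for the slits $\Phi^{-1}(k,l,\beta)$. In particular, choosing the wave vectors in a lattice gives waves with any prescribed spatial periods and any nomes $e^{\pi i\tau_{jj}}\in(0,1)$.

### Reduction to solitons

*Proof of Theorem 2(c).* By (3.11), the slits shrink to the distinct points
$$z_j=\frac{l_j}{2k_j}+i\pi k_j.$$
Lemma 6 gives $w_3\to0$ uniformly. Hence $\omega_j\to\frac4\pi\operatorname{Im}z_j^3=-4\pi^2k_j^3+3l_j^2/k_j$.

Let $H_j^0$ be the function $H_j$ for the single slit $S_j$. It is the Green potential of a probability measure on $S_j$, so
$$H_j^0(z)\to\frac1{2\pi}\ln\Big|\frac{z-\bar z_j}{z-z_j}\Big|$$
locally uniformly away from $z_j$. The difference $H_j-H_j^0$ is orthogonal to $\mathcal V$ and is constant on $S_j$. Its oscillation on the other slits tends to zero. By Lemma 6 it tends to zero uniformly. Therefore, for $i\ne j$,
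$$e^{2\pi i\tau_{ij}}=e^{-4\pi H_j(S_i)}\to\Big|\frac{z_i-z_j}{z_i-\bar z_j}\Big|^2=A_{ij}.\qquad∎$$

With the phase shift used for (2.7), the theta function in (3.12) converges to the $N$-soliton function of the KP equation,
$$\sum_{n\in\{0,1\}^N}\prod_{i<j}A_{ij}^{n_in_j}\exp\sum_jn_j\Big((z_j-\bar z_j)x+(z_j^2-\bar z_j^2)y+4(z_j^3-\bar z_j^3)t+2\pi i\xi_j^0\Big).$$
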